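\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\overline\Omega}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\large {\bf Sharp Approximation in Sobolev Spaces by the Slepian Functions\\ of an Arbitrary Smooth Domain.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\bf Abstract}--- The Slepian functions of a bounded domain $\Omega\subset\R^d$ are the counterparts of the prolate spheroidal wave functions (PSWFs) of an interval. In general no differential equation is available for them. For every smooth $\Omega$, in every dimension, we find the worst error of their $N$-term expansions on the unit ball of $H^s(\Omega)$, $s>1/2$, up to a factor $1+o(1)$. The formula is uniform over all bandwidths $c\ge1$ for which the first discarded eigenvalue $\lambda_N$ is at most $1/2$. It combines a boundary layer, governed by the Sobolev trace constant, with a resolution limit, governed by a plurisubharmonic extremal function. As a consequence, the expansions attain the Kolmogorov width with asymptotic constant one if and only if $c$ is asymptotic to the Nyquist wave number and $\lambda_N=o(c^{1-2s})$. One explicit choice of $c$ does this for all $s>1/2$ at once. We close with examples in which the formula takes a closed form.

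\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded open set with $C^\infty$ boundary, and let $f\in H^s(\Omega)$. We study the error made by truncating the expansion of $f$ in the Slepian basis of $\Omega$, and the choice of the bandwidth that makes this error smallest.
\smallskip

For $c>0$, let $B_c$ be the space of functions in $L^2(\R^d)$ with spectrum in $\{|\xi|\le c\}$. Let $\Pi_c$ be the orthogonal projection onto $B_c$, and let $P$ be the multiplication by $1_\Omega$. The Slepian functions $\psi_n$ are the eigenfunctions of $\mathcal Q_c=P\Pi_cP$ in $L^2(\Omega)$, with eigenvalues $1>\lambda_0\ge\lambda_1\ge\cdots>0$. They form an orthonormal basis of $L^2(\Omega)$. They extend to an orthogonal basis of $B_c$, with
\begin{equation}\label{norms}
\int_\Omega|\psi_n|^2=1,\qquad \int_{\R^d}|\psi_n|^2=\frac1{\lambda_n}.
\end{equation}
For $\Omega=(-1,1)$ they are the PSWFs. Let $S_N$ be the projection onto $\psi_0,\dots,\psi_{N-1}$ in $L^2(\Omega)$, and put
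$$E_s(N,c)=\sup\big\{\|f-S_Nf\|_{L^2(\Omega)}:\ \|f\|_{H^s(\Omega)}\le1\big\}.$$
Here $\|f\|_{H^s(\Omega)}$ is the least $H^s(\R^d)$-norm of an extension of $f$. No space of dimension $N$ does better than the Kolmogorov width $d_N$ of this unit ball. One has $d_N\sim k_N^{-s}$, where
$$k_N=2\pi\Big(\frac N{\omega_d|\Omega|}\Big)^{1/d}$$
is the Nyquist wave number and $\omega_d$ is the volume of the unit ball of $\R^d$.
\smallskip

On an interval, the size of $E_s(N,c)$ and the choice of $c$ have been studied in connection with spectral methods \cite{Boyd,Chen,Wang,WZZ}; see the survey \cite{Wang2}. Our starting point is the work of Bonami and Karoui \cite{BK}, who proved
\begin{equation}\label{old}
E_s(N,c)\le C\big(c^{-s}+\sqrt{\lambda_N}\,\big),\qquad E_s(N,c)\le CN^{-s}\quad\hbox{for } N\ge Mc\ge M,
\end{equation}
with a constant $M\ge\sqrt2$. For the ball, Slepian \cite{Slepian4} found a differential operator that commutes with $\mathcal Q_c$, and there are related results in \cite{Souabni,Zhang}. Domains of general shape arise in geophysics \cite{Simons} and in Fourier extension methods \cite{MH}. For them, much is known about the eigenvalues \cite{Landau,Sobolev,MRS,HIM,KL}. About the expansions, we know of nothing beyond bounds of the first type in \eqref{old}, which do not even imply convergence for fixed $c$.
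\medskip

We determine $E_s(N,c)$ on all smooth domains. Let $s>1/2$. We show that, as $N\to\infty$ and uniformly over the $c\ge1$ for which $\lambda_N\le1/2$,
\begin{equation}\label{main}
E_s(N,c)^2=(1+o(1))\,\frac{\Phi_s(\beta)}{\big(c\,\rho(t)\big)^{2s}},
\end{equation}
where
\begin{equation}\label{tbeta}
t=\frac1{2c}\log\frac{1-\lambda_N}{\lambda_N},\qquad \beta=\frac{\Gamma_s}\pi\,c^{2s-1}\log\frac1{1-\lambda_N}.
\end{equation}
The three ingredients are as follows. The number $\Gamma_s$ is the best constant in the trace inequality $\|f\|_{L^2(\dO)}^2\le\Gamma_s\|f\|^2_{H^s(\Omega)}$. The function $\rho$ is the least slope of an extremal function of $\Om$:
\begin{equation}\label{rho}
\rho(t)=\liminf_{z\to\Om,\ z\notin\R^d}\frac{U_t(z)}{|\im z|},
\end{equation}
where $U_t$ is the upper envelope of the plurisubharmonic functions $u$ on $\C^d$ with $u\le0$ on $\Om$ and $u\le t+|\im z|$ everywhere. For convex $\Omega$, the function $\rho$ depends only on the diameter and is given by an elliptic integral. Finally, $\Phi_s(0)=1$, and for $\beta>0$ the number $\Phi_s(\beta)>1$ is defined by
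\begin{equation}\label{Phi}
\int_\R\log\Big(\Phi_s(\beta)-\tanh^{2s}\frac{|v|}2\Big)\frac{dv}{\pi^2+v^2}=\log\beta .
\end{equation}
For instance, $\Phi_1(\beta)=\coth^2(\beta^{-1/2})$.

In the same range of parameters, \eqref{main} gives the two-sided estimate
\begin{equation}\label{order}
E_s(N,c)\asymp N^{-s/d}+\sqrt{\lambda_N/c}.
\end{equation}
The second term comes from the boundary. Indeed, for each smooth $f$, and as long as $\lambda_N\le 1/2$ is at least a fixed negative power of $c$,
\begin{equation}\label{layer}
\|f-S_Nf\|^2_{L^2(\Omega)}=\frac1{\pi c}\,\log\frac1{1-\lambda_N}\,\Big(\int_\dO|f|^2\,d\sigma+o(1)\Big).
\end{equation}
The question of the bandwidth then has a complete answer:
\begin{equation}\label{iff}
E_s(N,c)\sim d_N\quad\Longleftrightarrow\quad c\sim k_N\ \hbox{ and }\ \lambda_N=o(c^{1-2s}).
\end{equation}
These conditions hold for $c=k_N-(\log k_N)^4$, whatever $s>1/2$ and $\Omega$.
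\smallskip

The proofs use no commuting operator. When $\lambda_N$ is polynomially small, we compare a weighted least squares problem on $\Omega$ with one on a half-line, which is solved by the Wiener--Hopf method. The half-line solution is closely related to Rosenblum's diagonalization of Toeplitz operators \cite{Rosenblum}. Reduction to a half-space is also the basis of the trace formulas of Widom and Sobolev \cite{Widom,Sobolev}. When $\lambda_N$ is exponentially small, we use extremal functions and H\"ormander's estimate, as in the theory of polynomial approximation and of Bergman kernels \cite{Klimek,BB}. For polynomials, the role of the slope of the extremal function along $\R^d$ goes back to Bedford and Taylor \cite{BT} and to Baran \cite{Baran}.
\smallskip

The plan is the following. Section 2 contains the estimates of the boundary layer and of the extremal function. In Section 3 we apply them to smooth functions, then to holomorphic functions, and then to Sobolev spaces, where we prove \eqref{main}, \eqref{order} and \eqref{iff}. Section 4 gives examples.

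We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $\|\cdot\|_X$ for that of $L^2(X)$. Functions in $L^2(\Omega)$ are extended by zero. We put $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\Lambda=(1-\Delta)^{1/2}$, so that $\|f\|_{H^s(\R^d)}=\|\Lambda^sf\|$. Limits are taken along a sequence of parameters whose index is omitted; uniform statements follow by passing to subsequences. The positive constants $C$ and $\gamma$ may change from line to line.

\section{Estimates of the boundary layer and of the extremal function}

Put $\kappa_n=\lambda_n/(1-\lambda_n)$, and let $\mathcal K$ be the operator on $L^2(\Omega)$ with $\mathcal K\psi_n=\kappa_n\psi_n$. By \eqref{norms}, a function $g=\sum b_n\psi_n\in B_c$ satisfies
\begin{equation}\label{inout}
\|g\|_\Omega^2=\sum|b_n|^2,\qquad \|g\|^2_{\Omega^c}=\sum|b_n|^2/\kappa_n .
\end{equation}

\begin{definition}
A cut at level $\kappa>0$ is the orthogonal projection $R$ of $L^2(\R^d)$ onto the closed span of a family of functions $P\psi_n$ that contains all those with $\kappa_n<\kappa$ and none with $\kappa_n>\kappa$. We write $S=P-R$.
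\end{definition}

Thus $R=P-S_N$ is a cut at level $\kappa_N$, and $E_s(N,c)=\|R\Lambda^{-s}\|$. The range of a cut increases with its level. By \eqref{inout},
\begin{equation}\label{basic}
\|Rf\|\le\|f-g\|_\Omega+\sqrt\kappa\,\|g\|_{\Omega^c}\quad\hbox{for all } g\in B_c .
\end{equation}
In particular, $\|R\Pi_c\|\le\sqrt\kappa$.

\subsection{The boundary layer}

Let $0<\kappa\le1/2$. Let $w=1/\kappa$ on $\Omega$ and $w=1$ elsewhere, and write $\|g\|_w^2=\int|g|^2w$. For $f=\sum a_n\psi_n\in L^2(\Omega)$, minimizing term by term in \eqref{inout} gives
\begin{equation}\label{var}
\mathcal D_\kappa(f):=\min_{g\in B_c}\|g-Pf\|_w^2=\sum_n\frac{|a_n|^2}{\kappa+\kappa_n}.
\end{equation}
The minimizer $g_\kappa$ satisfies $P(f-g_\kappa)=\kappa(\kappa+\mathcal K)^{-1}Pf$.

We first solve the analogous problem on a half-line. Let $H=1_{(0,\infty)}$. On $\R$, the weight $w$ is $1/\kappa$ on $(0,\infty)$ and $1$ on $(-\infty,0)$. We parametrize $\{|\xi|>1\}$ by $\xi=\coth(v/2)$, $v\neq0$.

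\begin{lemma}\label{half}
There is $e=e_\kappa\in L^2(\R)$ such that $H+e$ has spectrum in $[-1,1]$, and such that $h=h_\kappa=we$ satisfies
\begin{equation}\label{hhat}
\widehat h(\xi)=0\quad(|\xi|<1),\qquad \widehat h(\xi)=\frac i\xi\,\kappa^{-\frac12-\frac{iv}{2\pi}}\quad(|\xi|>1).
\end{equation}
Moreover,
\begin{equation}\label{D}
\int|e|^2w=\frac1{2\pi}\int_{|\xi|>1}\frac i\xi\,\overline{\widehat h(\xi)}\,d\xi=D_\kappa:=\frac{\log(1/\kappa)}{\pi(1-\kappa)}=\frac1\pi\int_0^\infty\frac{dy}{(1+y)(\kappa+y)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\frac1{2\pi}\log\frac1\kappa$. The function $X(\zeta)=\big(\frac{\zeta+1}{\zeta-1}\big)^{i\tau}$, with the principal branch, is bounded and holomorphic off $[-1,1]$. Its boundary values on $(-1,1)$ from above and below are $X_\pm(\xi)=\kappa^{\mp1/2}\big(\frac{1+\xi}{1-\xi}\big)^{i\tau}$. Hence the functions
$$\widehat e_-(\zeta)=\frac{i\,(1-\sqrt\kappa X(\zeta))}{(1-\kappa)\zeta}\quad(\im\zeta>0),\qquad
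\widehat e_+(\zeta)=\frac{i\,(\sqrt\kappa X(\zeta)-\kappa)}{(1-\kappa)\zeta}\quad(\im\zeta<0)$$
are regular at $0$ and belong to the Hardy spaces of their half-planes. So they are the Fourier transforms of functions $e_-$ and $e_+$ supported on the negative and the positive half-line. Put $e=e_-+e_+$.

For $|\xi|>1$ we get $\widehat e=i/\xi=-\widehat H$. The function $\widehat h=\widehat e_-+\widehat e_+/\kappa$ vanishes on $(-1,1)$, because $X_-=\kappa X_+$. Elsewhere it equals $iX/(\sqrt\kappa\,\xi)$, with $X=e^{i\tau v}$. Finally, by Plancherel's identity,
$$\int e\overline h=\frac1{2\pi\sqrt\kappa}\int_\R\frac{e^{-i\tau v}\,dv}{2\cosh^2(v/2)}=\frac\tau{\sqrt\kappa\sinh\pi\tau}=D_\kappa.\qedhere$$
\end{proof}

We now carry this solution to $\dO$. Let $\delta$ be the signed distance to $\dO$, positive in $\Omega$. Fix $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ near $0$. Given $f\in C^\infty(\R^d)$ and a large $c$, put
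$$r=c^{-1/4},\qquad c_\pm=(1\pm r)c,\qquad b=f\,\eta(\delta/r),\qquad T_\pm p=b\cdot p(c_\pm\delta)\quad(p\in L^2(\R)).$$
The norms $\|f\|_{C^k}$ are taken on a fixed bounded neighbourhood of $\Om$. For $|y|\le r$, the integral of $|f|^2$ over $\{\delta=y\}$ is $\|f\|_\dO^2+O(r\|f\|_{C^1}^2)$. So, by the coarea formula, every $p\ge0$ satisfies
\begin{equation}\label{coarea}
\int|b|^2\,p(c_\pm\delta)\,dx\le\frac1c\big(\|f\|^2_\dO+Cr\|f\|^2_{C^1}\big)\int_\R p .
\end{equation}

\begin{proposition}\label{bl}
For each $A>0$ there are $k$ and $C$ such that, for large $c$, for $c^{-A}\le\kappa\le1/2$ and for $f\in C^\infty(\R^d)$,
$$\Big|\mathcal D_\kappa(f)-\frac{D_\kappa}c\|f\|^2_\dO\Big|+\|g_\kappa-Pf-T_-e_\kappa\|_w^2\le Cc^{-5/4}\log c\ \|f\|^2_{C^k}.$$
\end{proposition}

\begin{proof}
Assume that $\|f\|_{C^k}\le1$. We call a quantity negligible if it is $O(c^{-B})$, where $B$ is as large as we wish when $k$ is large. A negligible quantity stays negligible when multiplied by a fixed power of $c$ or of $1/\kappa$.

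Consider $I(u,\xi)=\int b\,e^{i(u\delta-\xi\cdot x)}dx$ in the two regions
$$|u|\le c_-,\ |\xi|\ge c\qquad\hbox{and}\qquad|u|\ge c_+,\ |\xi|\le c.$$
Put $M=|u|+|\xi|\ge r^{-4}$. Since $|\nabla\delta|=1$, the gradient of the phase has length at least $rM/4$. The higher derivatives of the phase are $O(M)$, and each derivative of $b$ costs a factor $1/r$. So each integration by parts gains a factor $(r^2M)^{-1}\le M^{-1/2}$, and
\begin{equation}\label{nsp}
|I|+|\partial_uI|\le CM^{-k/2}.
\end{equation}

{\it Upper bound.} Let $G=H+e$. Then
$$Pf+T_-e=b\,G(c_-\delta)+(1-\eta(\delta/r))Pf .$$
The last term has $H^k$-norm $O(r^{-k})$, so its component outside $B_c$ is negligible. The Fourier transform of the first term is $\frac1{2\pi}\langle\widehat G,I(c_-\,\cdot\,,\xi)\rangle$. Here $\widehat G$ is the sum of a Dirac mass at $0$ and of $\big(\mathrm{p.v.}\frac1{iu}+\widehat e\,\big)1_{[-1,1]}$, and $\|e\|_\R^2\le D_\kappa\le C\log c$. By \eqref{nsp}, the component of this term outside $B_c$ is negligible too. Hence $g=\Pi_c(Pf+T_-e)$ differs negligibly from $Pf+T_-e$. By \eqref{coarea} and \eqref{D},
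\begin{equation}\label{up}
\mathcal D_\kappa(f)\le\|g-Pf\|_w^2\le\frac{D_\kappa}c\|f\|^2_\dO+Cc^{-5/4}\log c.
\end{equation}

{\it Lower bound.} By \eqref{hhat} and \eqref{nsp}, $\Pi_cT_+h$ is negligible. We have
$$\mathcal D_\kappa(f)=\|g_\kappa-Pf\|^2_w\ge2\operatorname{Re}\langle g_\kappa-Pf,T_+h\rangle-\int|T_+h|^2/w .$$
By \eqref{coarea}, the last integral is at most the right side of \eqref{up}. The function $g_\kappa-g$ belongs to $B_c$ and has bounded norm, by \eqref{up}. So, up to a negligible error, the scalar product equals $\langle T_-e,T_+h\rangle$.

The Cauchy--Schwarz inequality with weight $w$ gives $\int|e(c_-y)h(c_+y)|dy\le2D_\kappa/c$. The coarea formula therefore yields
$$\langle T_-e,T_+h\rangle=\|f\|_\dO^2\int_\R\eta(y/r)^2e(c_-y)\overline{h(c_+y)}\,dy+O(rD_\kappa/c).$$
With $\eta_r=\eta(\cdot/r)$, write
$$\eta_r^2\,e(c_-\cdot)=\eta_r^2\,G(c_-\cdot)+(1-\eta_r^2)H-H .$$
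By the argument of the upper bound, in one variable, the Fourier transforms of the first two terms are negligible in $L^2(|\xi|>c)$. So, by Plancherel's identity and \eqref{D}, the last integral is $D_\kappa/c_+$ up to a negligible error. We conclude that
$$\mathcal D_\kappa(f)\ge\frac{D_\kappa}c\|f\|^2_\dO-Cc^{-5/4}\log c.$$

The remaining estimate follows from $\|g-g_\kappa\|_w^2=\|g-Pf\|_w^2-\mathcal D_\kappa(f)$.
\end{proof}

\subsection{The extremal function}

We call the functions $u$ in the definition of $U_t$ admissible for $t$. We say that a plurisubharmonic $u$ is admissible for $t=\infty$ if $u\le0$ on $\Om$ and $u\le\log(1+|z|)+O(1)$. The upper envelope $V$ of the latter is the Siciak--Zakharyuta function of $\Om$. Since $\Omega$ is a smooth real domain, $V$ is continuous and plurisubharmonic, it vanishes exactly on $\Om$, and $V=\log(1+|z|)+O(1)$; see \cite[Chapter 5]{Klimek}.

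We use the standard gluing rule. If $u,u'$ are plurisubharmonic and $u'<u$ on the boundary of a ball, then the function equal to $\max(u,u')$ in the ball and to $u$ outside is plurisubharmonic.

Define $m(t)\ge1$ by $m\log m=t$, and put $W_t=U_t/m(t)$ and $W_\infty=V$.

\begin{lemma}\label{comp}
{\rm(a)} For $0<t\le\infty$, the function $W_t$ is continuous and plurisubharmonic, and $W_t\asymp V$ on every ball of $\C^d$.

{\rm(b)} If $t\to t_\infty\in(0,\infty]$, then $W_t=(1+o(1))W_{t_\infty}$ uniformly on every ball.

{\rm(c)} We have $1\le\rho(t)\le1+Ct$, and $\rho/m$ extends to a positive continuous function on $[0,\infty]$.
\end{lemma}

\begin{proof}
Multiplication by $t'/t$ shows that
\begin{equation}\label{mono}
U_{t'}\le U_t\le(t/t')\,U_{t'}\qquad(0<t'<t).
\end{equation}
If $u$ is admissible for $t$, then $u\le t+M$ on $|z|=M$, where $V>\log M-C$. Gluing a multiple of $u$ to $V$ gives, for large $M$,
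\begin{equation}\label{UV}
U_t\le\frac{t+M}{\log M-C}\,V\quad\hbox{on }|z|\le M.
\end{equation}
With $M=m=m(t)$, this gives $W_t\le(1+o(1))V$ on every ball as $t\to\infty$.

For the converse, let $u_m(z)=\max_i\log|m\sin(z_i/m)|-C_1$, where $C_1\ge0$ is chosen so that $u_m\le0$ on $\Om$ for all $m$. Since $|\sin\zeta|\le e^{|\im\zeta|}$, we have $mu_m\le t+|\im z|$. Fix $\eps>0$, and then a large $M$. For large $m$, we have $(1-\eps)V<u_m$ on $|z|=M$, and $(1-\eps)V\le\log m$ on $|z|\le M$. Gluing $(1-\eps)V$ to $u_m$ and multiplying by $m$ gives an admissible function. Hence $W_t\ge(1-\eps)V$ on $|z|\le M$. With \eqref{mono} and \eqref{UV}, this proves (b) and the comparison in (a).

If $u$ is admissible and $\zeta\in\C^d$, so is $u(\cdot+\zeta)-\max(|\zeta|,\sup_{\Om+\zeta}U_t)$. By \eqref{UV}, the subtracted constant tends to $0$ with $\zeta$. So $U_t$ is uniformly continuous, and therefore plurisubharmonic.

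The function $|\im z|$ is admissible, so $\rho\ge1$. Suppose that $\Omega$ contains the ball of centre $x_0$ and radius $a$, and let $\nu\in\R^d$ be a unit vector. The function $U_t(x_0+\zeta\nu)-\im\zeta$ is subharmonic in the upper half-plane, at most $t$ there, and zero on $[-a,a]$. So it is at most $\frac{2t}\pi\arctan(y/a)$ at $\zeta=iy$. This gives $\rho(t)\le1+Ct$. The rest of (c) follows from (a) and (b).
\end{proof}

The lower limit in \eqref{rho} could a priori be approached only at a boundary point. The next lemma shows that it is nearly attained throughout some ball inside $\Omega$.

\begin{lemma}\label{slope}
Let $0<t\le\infty$, $W=W_t$ and $\varrho_1>\varrho=(\rho/m)(t)$. There are a ball $B\subset\Omega$, a unit vector $\nu\in\R^d$ and positive numbers $\eps_k\to0$ such that
$$W(x+i\eps_k\nu)\le\varrho_1\eps_k\qquad(x\in B).$$
\end{lemma}

\begin{proof}
Fix $\eps>0$ and a closed ball $\mathbb B\subset\C^d$ with $\Om$ in its interior. We claim that
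\begin{equation}\label{inv}
W\circ\Psi\le(1+\eps)W\quad\hbox{on }\mathbb B
\end{equation}
for every polynomial map $\Psi$ that sends $\Om$ into $\Om$ and is close enough to the identity on $\mathbb B$. Indeed, put $u=W\circ\Psi/(1+\eps)$. Since $W$ is continuous and positive on $\partial\mathbb B$, we have $u<W$ there. If $t<\infty$, continuity also gives $m(t)u\le(t+|\im z|+\eps t)/(1+\eps)\le t+|\im z|$ on $\mathbb B$. So gluing $u$ to $W$ gives an admissible function, after multiplication by $m(t)$ if $t<\infty$. This proves \eqref{inv}.

Choose $z_k=x_k+iy_k\to x_0\in\Om$ such that $W(z_k)/|y_k|\to\varrho$ and $y_k/|y_k|$ converges. Let $X$ be a real polynomial vector field that points strictly inwards on $\dO$. For small $\theta>0$, the map $\Psi_0=\mathrm{id}+\theta X$ sends $\Om$ into $\Omega$. Write $\Psi_0(z_k)=x_k'+iy_k'$ and $\eps_k=|y'_k|$. Then $x'_k\to\Psi_0(x_0)$, the vectors $y_k'/\eps_k$ tend to a unit vector $\nu$, and $\eps_k\ge(1-C\theta)|y_k|$. Take rotations $O_k\to\mathrm{id}$ with $O_ky'_k=\eps_k\nu$.

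For $x$ in a small ball $B$ around $\Psi_0(x_0)$ and for large $k$, inequality \eqref{inv} applies to $\Psi=x+O_k(\Psi_0-x'_k)$. Since $\Psi(z_k)=x+i\eps_k\nu$, we get
$$W(x+i\eps_k\nu)\le(1+\eps)W(z_k)\le\frac{(1+\eps)(\varrho+o(1))}{1-C\theta}\,\eps_k.$$
It suffices to take $\eps$ and $\theta$ small.
\end{proof}

\section{Quality of the spectral approximation by the Slepian functions}

We first treat smooth functions, for cuts at a polynomially small level. We then treat holomorphic functions, for cuts at an exponentially small level. The Sobolev case follows from these two.

\subsection{Approximation of smooth functions}

In this paragraph, $A>0$ is fixed, $c\to\infty$, and $R$ is a cut at a level $\kappa\in[c^{-A},1]$.

\begin{theorem}\label{smooth}
For every $f\in C^\infty(\R^d)$,
$$\|Rf\|^2=\frac{\log(1+\kappa)}{\pi c}\big(\|f\|^2_\dO+o(1)\big).$$
In particular, \eqref{layer} holds as $c\to\infty$, uniformly for $c^{-A}\le\lambda_N\le1/2$.
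\end{theorem}

\begin{proof}
We may assume that $\kappa\to\kappa_\infty\in[0,1]$. Write $Pf=\sum a_nP\psi_n$. Let $\mu$ be the measure on $[0,\infty)$ with mass $\pi c|a_n|^2/\kappa$ at each point $\kappa_n/\kappa$. For $0<a\le1/2$, Proposition \ref{bl}, \eqref{var} and \eqref{D} give
$$\int\frac{d\mu(y)}{a+y}=\pi c\,\mathcal D_{a\kappa}(f)=\|f\|_\dO^2\int_0^\infty\frac{dy}{(1+\kappa y)(a+y)}+o(1).$$
Let $d\mu_\infty=\|f\|^2_\dO\,dy/(1+\kappa_\infty y)$. Subtracting the case $a=1/2$, we find
$$\int\frac{d\mu}{(a+y)(\frac12+y)}\longrightarrow\int\frac{d\mu_\infty}{(a+y)(\frac12+y)}\qquad(0<a<1/2).$$
By uniqueness for the Stieltjes transform, the functions $(\frac14+y)/(a+y)$ span a dense subspace of $C[0,\infty]$. So the finite measures $d\mu/\big((\frac14+y)(\frac12+y)\big)$ converge weakly on $[0,\infty]$, and their limit has no atoms.

Let $\mathcal S$ be the class of bounded functions on $[0,\infty)$ that are $O(1/y)$ and have finitely many discontinuities. It follows that
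\begin{equation}\label{weak}
\int|\varphi|^2d\mu\longrightarrow\int|\varphi|^2d\mu_\infty\qquad(\varphi\in\mathcal S).
\end{equation}
Since $\mu([0,1))\le\frac{\pi c}\kappa\|Rf\|^2\le\mu([0,1])$, the theorem follows.
\end{proof}

The next lemma says that, among band-limited functions, only the low frequencies contribute to the error, and only through their trace.

\begin{lemma}\label{mid}
Let $s>1/2$. There is $\theta\in(0,1)$ such that, uniformly for $F\in B_c$,
$$\|R\Lambda^{-s}F\|\le C\sqrt{\kappa/c}\,\Big(\|\Lambda^{-s}\Pi_{c^\theta}F\|_\dO+o(1)\|F\|\Big).$$
\end{lemma}

\begin{proof}
Take $k$ from Proposition \ref{bl} with the exponent $A+1$, and put $\theta=1/(10k+5d)$. Let $\|F\|\le1$, and split $\Lambda^{-s}F=f_1+f_2+f_3$ at the frequencies $c^\theta$ and $c/2$.

By \eqref{var}, $\|Rf_1\|^2\le8\kappa\big(\mathcal D_{\kappa/4}(f_1)-\mathcal D_{\kappa/2}(f_1)\big)$. We have $D_{\kappa/4}-D_{\kappa/2}\le C$, and $\|f_1\|^2_{C^k}\le Cc^{\theta(2k+d)}=Cc^{1/5}$. So Proposition \ref{bl} gives
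$$\|Rf_1\|^2\le C\frac\kappa c\big(\|f_1\|^2_\dO+o(1)\big).$$

For $f_2$, choose $s'\in(1/2,s)$ with $s-s'<1$, and put $\theta'=\theta(s-s')$ and $r'=c^{-1+\theta'}$. Let $\phi$ be a Schwartz function with integral $1$ and spectrum in $\{|\xi|\le1/2\}$. Let $\phi_1$ be the convolution of $c^d\phi(c\,\cdot)$ with the indicator of the $r'$-neighbourhood of $\Omega$. Then $\phi_1$ is bounded and $\phi_1f_2\in B_c$. Up to errors smaller than any power of $1/c$, the function $\phi_1$ equals $1$ on $\Omega$ and $0$ at distance more than $2r'$ from $\Omega$. The trace theorem on the hypersurfaces parallel to $\dO$ gives
$$\|\phi_1f_2\|^2_{\Omega^c}\le Cr'\|\Lambda^{s'}f_2\|^2+O(c^{-2})=O(c^{-1-\theta'}).$$
By \eqref{basic}, $\|Rf_2\|^2=o(\kappa/c)$.

Finally, $\|Rf_3\|^2\le\kappa\|f_3\|^2\le C\kappa c^{-2s}=o(\kappa/c)$.
\end{proof}

The error $Rf$ itself oscillates at frequencies comparable to $c$. It therefore interacts with the part of a Sobolev function that lies outside $B_c$. To describe this interaction, put
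$$q(\xi)=\min(1,|\xi|^{-2s}),$$
and let $q_c$ be the Fourier multiplier with symbol $q(\xi/c)$. We use the Mellin transform
$$\mathcal M\varphi(v)=\frac1{2\pi}\int_0^\infty\varphi(y)\,y^{-\frac12-\frac{iv}{2\pi}}\,dy,$$
which is unitary from $L^2(0,\infty)$ onto $L^2(\R)$. Let $Q$ be the operator on $L^2(0,\infty)$ that $\mathcal M$ turns into multiplication by $\tanh^{2s}(|v|/2)$. Let $\mathcal W$ be the compression of $Q$ to $L^2(0,1)$.

\begin{lemma}\label{moments}
Assume that $\kappa\to0$. Let $f\in C^\infty(\R^d)$ and $u=\sqrt{\pi c/\kappa}\,Rf$. For every $x>1$,
$$\big\langle(x-Rq_cR)^{-1}u,u\big\rangle\longrightarrow\|f\|^2_\dO\ \Theta(x),$$
where
$$\Theta(x)=\exp\Big(-\int_\R\log\Big(x-\tanh^{2s}\frac{|v|}2\Big)\frac{dv}{\pi^2+v^2}\Big).$$
\end{lemma}

\begin{proof}
Define $\mathcal U:L^2(0,\infty)\to L^2(\R)$ by $\widehat{\mathcal U\varphi}=0$ on $[-1,1]$ and
$$\widehat{\mathcal U\varphi}(\xi)=-2i\sqrt\pi\,\sinh(v/2)\,\kappa^{-\frac{iv}{2\pi}}\,\mathcal M\varphi(v),\qquad\xi=\coth(v/2).$$
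Since $|d\xi|=dv/(2\sinh^2(v/2))$, this is an isometry. It transforms $Q$ into the Fourier multiplier with symbol $q$. Put
$$\mathcal T=\sqrt c\ T_-\,\mathcal U,\qquad \mathcal J\varphi=\sqrt{\pi c/\kappa}\ \varphi(\mathcal K/\kappa)Pf\quad(\varphi\in\mathcal S).$$
The operators $\mathcal T$ are uniformly bounded, by \eqref{coarea}. By \eqref{weak}, $\|\mathcal J\varphi\|\to\|f\|_\dO\|\varphi\|_{(0,\infty)}$.

We first show that $\mathcal J\varphi-\mathcal T\varphi\to0$ for $\varphi\in\mathcal S$. Let $\varphi_a(y)=a/(a+y)$ with $0<a\le1/2$, and put $\kappa'=a\kappa$. We have
$$\mathcal M\varphi_a(v)=\frac{a^{\frac12-\frac{iv}{2\pi}}}{2\cosh(v/2)},$$
so \eqref{hhat} gives $\mathcal U\varphi_a=-\sqrt{\pi/\kappa}\,\kappa'h_{\kappa'}$. On the other hand, $\mathcal J\varphi_a=\sqrt{\pi c/\kappa}\,P(f-g_{\kappa'})$. By Proposition \ref{bl}, this equals $-\sqrt{\pi c/\kappa}\,T_-(He_{\kappa'})+o(1)$. The difference $\kappa'h_{\kappa'}-He_{\kappa'}=\kappa'(1-H)e_{\kappa'}$ has norm at most $\kappa'\sqrt{D_{\kappa'}}=o(\sqrt\kappa)$. This proves the assertion for $\varphi_a$. These functions span a dense subspace of $L^2(0,\infty)$, so the general case follows from the bounds on $\mathcal T$ and $\mathcal J$.

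By \eqref{weak}, $\mu(\{1\})\to0$. Hence $R\mathcal J\varphi=\mathcal J(1_{[0,1]}\varphi)+o(1)$ and $u=\mathcal J1_{[0,1]}+o(1)$. By density again, for all $\varphi\in L^2(0,\infty)$,
\begin{equation}\label{inter}
\|\mathcal T\varphi\|\to\|f\|_\dO\|\varphi\|_{(0,\infty)},\qquad R\mathcal T\varphi=\mathcal T(1_{[0,1]}\varphi)+o(1),\qquad u=\mathcal T1_{[0,1]}+o(1).
\end{equation}

Next, since $|\nabla\delta|=1$, the product rule gives
$$\sqrt c\,\big\|c_-^{-2}\Delta T_-p-T_-p''\big\|\le\frac C{rc}\|p\|_{H^1(\R)}.$$
So $\sqrt c\,T_-$ intertwines $(1-\partial^2)^{-1}$ with $(1-c_-^{-2}\Delta)^{-1}$, up to $o(1)$ in operator norm. The same then holds for continuous functions of these two operators. Since also $\|q_c-q_{c_-}\|\to0$, we get $\|q_c\mathcal T-\mathcal TQ\|\to0$.

With \eqref{inter}, this gives $(Rq_cR)^lu=\mathcal T\mathcal W^l1+o(1)$ for each $l\ge0$. Summing the Neumann series, we find that the limit in the lemma is $\|f\|_\dO^2\langle(x-\mathcal W)^{-1}1,1\rangle$.

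The last scalar product is given by Szeg\H o's argument. The transform $\mathcal M$ sends $L^2(0,1)$ onto the Hardy space of the upper half-plane. It sends $1$ to $(\pi-iv)^{-1}$, the normalized reproducing kernel at $i\pi$. Write $x-\tanh^{2s}(|v|/2)=|O(v)|^2$ with $O$ outer. Then $(x-\mathcal W)^{-1}$ becomes the product of the Toeplitz operators with symbols $1/O$ and $1/\overline O$. The kernel is an eigenvector of the latter, so the scalar product is $|O(i\pi)|^{-2}=\Theta(x)$.
\end{proof}

The function $\Theta$ decreases continuously on $(1,\infty)$. It tends to $0$ at infinity. It tends to $\infty$ at $1$, because $\log(1-\tanh^{2s}(|v|/2))\sim-|v|$. So \eqref{Phi}, which reads $\beta\,\Theta(\Phi_s(\beta))=1$, defines a continuous increasing function $\Phi_s$, and
\begin{equation}\label{Phibounds}
\max(1,\beta)<\Phi_s(\beta)<1+\beta\qquad(\beta>0).
\end{equation}

\subsection{Approximation of holomorphic functions}

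In this paragraph, $c\ge1$, $t\ge0$, and $R$ is a cut at level $\kappa=e^{-2ct}$. We put
$$L=c\,m(t),\qquad\hbox{so that}\qquad c\le L,\quad ct=L\log m(t),\quad cU_t=LW_t.$$
Unless otherwise stated, we assume that
\begin{equation}\label{hyp}
t\to t_\infty\in(0,\infty],\qquad L\to\infty .
\end{equation}
We write $W=W_{t_\infty}$ and $\varrho=(\rho/m)(t_\infty)$. By Lemma \ref{comp}, $c\rho(t)\sim\varrho L$.

Let $g$ be the band-limited extension of a function in the range of $S$, with $\|g\|_\Omega=1$. By \eqref{inout}, $\|g\|^2\le2e^{2ct}$. Fourier inversion then gives, without the assumption \eqref{hyp},
\begin{equation}\label{PW}
|g(z)|\le C_1c^{d/2}e^{c(t+|\im z|)}.
\end{equation}

\begin{lemma}\label{growth}
These functions satisfy $|g|\le e^{L(W+o(1))}$, uniformly on every ball of $\C^d$.
\end{lemma}

\begin{proof}
Let $M$ be the larger of $C_1c^{d/2}$ and $\max_{\Om}|g|$. By \eqref{PW}, the function $c^{-1}\log(|g|/M)$ is admissible, so $|g|\le Me^{LW_t}$. In view of Lemma \ref{comp}(b), it remains to show that $M\le e^{o(L)}$.

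We may assume that $M=|g(x_0)|$ with $x_0\in\Om$. Given $\eps>0$, we have $W_t\le\eps$ on a fixed complex neighbourhood of $\Om$. Cauchy's estimate shows that $|g|\ge M/2$ on the ball of centre $x_0$ and radius $\gamma e^{-\eps L}$. A fixed proportion of this ball lies in $\Omega$. Since $\|g\|_\Omega=1$, we get $M\le Ce^{d\eps L/2}$.
\end{proof}

Conversely, holomorphic functions that grow more slowly than $e^{LW}$ are very well approximated.

\begin{lemma}\label{dbar}
Let $\phi$ be continuous on a complex neighbourhood $\mathcal O$ of $\Om$, with $\phi\le0$ on $\Om$ and $\phi<W$ on $\mathcal O\setminus\Om$. There is $\gamma>0$ such that, eventually, $\|RF\|\le e^{-\gamma L}$ for all $F$ holomorphic in $\mathcal O$ with $|F|\le e^{L\phi}$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\mathcal O)$, equal to $1$ near $\Om$, whose support is so small that $\max\phi<\liminf\log m(t)$ on it. The support of $\bar\partial\chi$ is compact and disjoint from $\Om$. By Lemma \ref{comp}(b), there are $\eps,\gamma>0$ such that, eventually,
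$$\phi\le\log m(t)-\gamma\ \hbox{ on }\operatorname{supp}\chi,\qquad \phi\le(1-\eps)W_t-\gamma\ \hbox{ on }\operatorname{supp}\bar\partial\chi.$$
Let $p(z)=\prod_i\big(\frac{\sin\theta z_i}{\theta z_i}\big)^3$. We take $\theta>0$ so small that $3\theta\sqrt d\le\eps$ and that $p$ has no zero on $\operatorname{supp}\chi$.

H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander}, with the plurisubharmonic weight $2(1-\eps)cU_t$, gives a solution of $\bar\partial u=(F/p)\bar\partial\chi$ on $\C^d$ with
$$\int\frac{|u|^2e^{-2(1-\eps)cU_t}}{(1+|z|^2)^2}\le\int|F/p|^2|\bar\partial\chi|^2e^{-2(1-\eps)cU_t}\le Ce^{-2\gamma L}.$$
On a fixed neighbourhood of $\Om$, the function $u$ is holomorphic and $W_t\le\gamma/2$. So $|u|\le Ce^{-\gamma L/2}$ on $\Om$, by the mean value inequality.

The function $G=\chi F/p-u$ is entire. Since $U_t\le t+|\im z|$ and $|F|\le e^{ct-\gamma L}$ on $\operatorname{supp}\chi$,
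$$\int\frac{|G|^2e^{-2(1-\eps)c|\im z|}}{(1+|z|^2)^2}\le Ce^{2ct-2\gamma L}.$$
We apply the mean value inequality on balls of radius $1/c$ and multiply by $p$. The function $g=pG$ satisfies
$$|g(z)|\le Cc^de^{ct-\gamma L}e^{c|\im z|}\prod_i(1+|z_i|)^{-1}.$$
By the Paley--Wiener theorem, $g\in B_c$. Moreover $\sqrt\kappa\,\|g\|\le CL^de^{-\gamma L}$, and $F-g=pu$ on $\Omega$. We conclude by \eqref{basic}, with a smaller $\gamma$.
\end{proof}

We also need to relate $L$ to the number of functions that are kept.

\begin{proposition}\label{dim}
Let $N$ be the rank of $S$.

{\rm(a)} For all $c\ge1$ and $t\ge0$, we have $N\le CL^d$.

{\rm(b)} Under \eqref{hyp}, $\limsup\varrho L/k_N<1$.

{\rm(c)} If $t\to\infty$, then $N\sim L^d/d!$.
\end{proposition}

\begin{proof}
Suppose that $\Omega\subset\{|x|\le a\}$, and let $g$ be as in \eqref{PW}. On $|z|\le2am$, where $m=m(t)$, we have $|g|\le Ce^{CL}m^L$. So the Taylor polynomial of $g$ of degree $l$ approximates $g$ on $\Omega$ within $Ce^{CL}m^L(2m)^{-l}$. If this is less than $|\Omega|^{-1/2}$, then taking the Taylor polynomial is injective on the range of $S$, and $N\le\binom{l+d}d$. We may always take $l\le C'L$, which proves (a). If $t\to\infty$, we may take $l\sim(1+\eps)L$ for any $\eps>0$.

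Still for $t\to\infty$, let $F$ be a polynomial of degree at most $(1-\eps)L$ with $\|F\|_\Omega=1$. The proof of Lemma \ref{growth}, with $V$ in place of $U_t$, gives $|F|\le e^{L((1-\eps)V+o(1))}$. By Lemma \ref{dbar}, $\|RF\|<1$ eventually. So $S$ is injective on these polynomials, and (c) follows.

For (b) we use the coherent states $G_{x_0,\xi}(x)=(2L/\pi)^{d/4}e^{iL\xi\cdot x-L|x-x_0|^2}$, for which
$$N=\operatorname{tr}S=\Big(\frac L{2\pi}\Big)^d\iint\|SG_{x_0,\xi}\|^2\,dx_0\,d\xi .$$
Call $(x_0,\xi)\in\Omega\times\R^d$ good if, for some $\eps>0$, we have $W(x+iy)\ge(1+\eps)|\xi\cdot y|$ near $x_0$. Since also $W\ge\gamma|y|$ near $\Om$, Lemma \ref{dbar} then applies with $\phi=-\xi\cdot y+|y|^2-|x-x_0|^2$. It gives $\|SG_{x_0,\xi}\|\to1$.

All pairs with $x_0\in\Omega$ and $|\xi|<\varrho$ are good. To find more, let $[a_1,a_2]$ be the smallest interval that contains the first coordinates of the points of $\Om$. Its Green function, evaluated at $z_1$, is a minorant of $V$. It is asymptotic to $|y_1|/\sqrt{(x_1-a_1)(a_2-x_1)}$ as $y_1\to0$ with $a_1<x_1<a_2$. Since $W\asymp V$, there is a nonempty open set $\Omega_1\subset\Omega$ near each point of which $W\ge8\varrho|y_1|$. The pairs with $x_0\in\Omega_1$ and $|\xi-(2\varrho,0,\dots,0)|<\varrho/2$ are good as well. By Fatou's lemma,
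$$\liminf N/L^d\ge(2\pi)^{-d}\omega_d\,\varrho^d\big(|\Omega|+2^{-d}|\Omega_1|\big),$$
which is (b).
\end{proof}

\subsection{Approximation by the Slepian functions in Sobolev spaces}

We compute $\|R\Lambda^{-s}\|$ in each of the two ranges, and then join them.

\begin{proposition}\label{far}
Let $s>0$, and let $R$ be a cut at level $e^{-2ct}$. Under \eqref{hyp}, $\|R\Lambda^{-s}\|\sim(c\rho(t))^{-s}$.
\end{proposition}

\begin{proof}
Let $0<\varrho_0<\varrho$. A function $F\in B_{\varrho_0L}$ of norm $1$ satisfies $|F(z)|\le CL^{d/2}e^{L\varrho_0|\im z|}$. By the definition of $\varrho$, Lemma \ref{dbar} applies with $\phi=\varrho_0|\im z|$. Hence $\|R\Pi_{\varrho_0L}\|\le e^{-\gamma L}$, and
$$\|R\Lambda^{-s}\|\le e^{-\gamma L}+(\varrho_0L)^{-s}.$$

For the lower bound, let $\varrho<\varrho_1<\varrho_2$, and take $B,\nu,\eps_k$ from Lemma \ref{slope}. Let $K\subset B$ be a closed cube with centre $x_0$, side $2a$ and one edge parallel to $\nu$. Put
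$$f(x)=e^{-L|x-x_0|^2-iL\varrho_2\nu\cdot x}.$$
Let $g$ be as in Lemma \ref{growth}. The integral of $g\overline f$ over $\Omega\setminus K$ is $O(e^{-La^2})$. In the integral over $K$, we move each segment parallel to $\nu$ to the three other sides of the complex rectangle of height $\eps_k$ above it. At $x+iy\nu$, the holomorphic extension of $g\overline f$ is bounded by
$$\exp\Big(L\big(W(x+iy\nu)-\varrho_2y+y^2-|x-x_0|^2+o(1)\big)\Big).$$
On the upper side, the exponent divided by $L$ is at most $(\varrho_1-\varrho_2)\eps_k+\eps_k^2+o(1)$. On the vertical sides, it is at most $W+\eps_k^2-a^2+o(1)$. For one fixed large $k$, both have a negative upper limit. So $\|Sf\|\le e^{-\gamma L}$.

Since $\|Pf\|\sim\|f\|\asymp L^{-d/4}$, we get $\|Rf\|\sim\|f\|$. But $\|\Lambda^sf\|\sim(\varrho_2L)^s\|f\|$. It remains to let $\varrho_0$ and $\varrho_2$ tend to $\varrho$.
\end{proof}

\begin{proposition}\label{near}
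Let $s>1/2$ and $c\to\infty$, and let $R$ be a cut at level $\kappa\le1$. Assume that
$$\beta=\frac{\Gamma_s}\pi c^{2s-1}\log(1+\kappa)\longrightarrow\beta_\infty\in(0,\infty].$$
Then $c^{2s}\|R\Lambda^{-s}\|^2\sim\Phi_s(\beta)$.
\end{proposition}

\begin{proof}
Eventually $\kappa\ge c^{-2s}$, so Section 3.1 applies. The operator $F\mapsto(\Lambda^{-s}F)|_\dO$ is compact from $L^2(\R^d)$ to $L^2(\dO)$, with norm $\sqrt{\Gamma_s}$. Given $\eps>0$, choose a finite-dimensional space $Y$ of band-limited functions such that this operator has norm at most $\eps$ on $Y^\perp$. Let $(F_i)$ be an orthonormal basis of $Y$ for which the functions $f_i=\Lambda^{-s}F_i$ have orthogonal traces. Then $\Gamma_Y=\max_i\|f_i\|^2_\dO$ lies in $[\Gamma_s-\eps^2,\Gamma_s]$. Put
$$u_i=\Big(\frac{\pi c}{\log(1+\kappa)}\Big)^{1/2}Rf_i .$$

We split $L^2(\R^d)$ into $B_c^\perp$, $Y$ and $B_c\ominus Y$, and we use Lemma \ref{mid} on the last space. In operator norm, and for large $c$, this gives
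\begin{equation}\label{split}
c^{2s}R\Lambda^{-2s}R=c^{2s}R\Lambda^{-2s}(1-\Pi_c)R+\frac\beta{\Gamma_s}\sum_i\langle\cdot,u_i\rangle u_i+O(\beta\eps^2).
\end{equation}
The left side has norm $c^{2s}\|R\Lambda^{-s}\|^2$.

Suppose that $\beta_\infty=\infty$. The first term on the right has norm at most $1$. By Theorem \ref{smooth} and polarization, $\langle u_i,u_j\rangle\to\langle f_i,f_j\rangle_\dO$. So the norm of \eqref{split} is $\beta(1+O(\eps^2))$, and we conclude by \eqref{Phibounds}.

Suppose that $\beta_\infty<\infty$. Then $\kappa\to0$. Since $\|R\Pi_c\|^2\le\kappa$, the first term is $Rq_cR+o(1)$, and $0\le Rq_cR\le1$. For $x>1$, the Birman--Schwinger principle says that
$$Rq_cR+\frac\beta{\Gamma_s}\sum_i\langle\cdot,u_i\rangle u_i\le x$$
if and only if the matrix with entries $\frac\beta{\Gamma_s}\langle(x-Rq_cR)^{-1}u_i,u_j\rangle$ has norm at most $1$. By Lemma \ref{moments} and polarization, this norm tends to $\beta_\infty\Theta(x)\Gamma_Y/\Gamma_s$. So the norm of the displayed operator tends to $\Phi_s(\beta_\infty\Gamma_Y/\Gamma_s)$. We conclude by letting $\eps\to0$.
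\end{proof}

We can now prove our main result.

\begin{theorem}\label{mainthm}
Let $\Omega\subset\R^d$ be a bounded open set with $C^\infty$ boundary, and let $s>1/2$. Define $t$ and $\beta$ by \eqref{tbeta}. As $N\to\infty$, uniformly over the bandwidths $c\ge1$ for which $\lambda_N\le1/2$,
$$E_s(N,c)^2=(1+o(1))\,\frac{\Phi_s(\beta)}{(c\rho(t))^{2s}}.$$
\end{theorem}

\begin{proof}
The projection $P-S_N$ is a cut at level $\kappa_N=e^{-2ct}\le1$, and $\log(1+\kappa_N)=\log\frac1{1-\lambda_N}$. By Proposition \ref{dim}(a), $L=cm(t)\to\infty$. We may assume that $t\to t_\infty$ and $\beta\to\beta_\infty$ in $[0,\infty]$.

If $t_\infty>0$, then $\beta\le CL^{2s-1}e^{-\gamma L}\to0$, and Proposition \ref{far} applies.

If $t_\infty=0$, then $c\sim L\to\infty$ and $\rho(t)\to1$. For $\beta_\infty>0$, Proposition \ref{near} applies. For $\beta_\infty=0$, fix small $t',\beta'>0$. Eventually, $\kappa_N$ lies strictly between $e^{-2ct'}$ and the level that corresponds to $\beta'$. By the two propositions and the monotonicity of the cuts,
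$$\rho(t')^{-2s}-o(1)\le c^{2s}E_s(N,c)^2\le\Phi_s(\beta')+o(1).$$
Both bounds tend to $1$ as $t',\beta'\to0$.
\end{proof}

To draw the consequences, we use two known facts about the eigenvalues. Put $N_c=\operatorname{tr}\mathcal Q_c=(2\pi)^{-d}\omega_d|\Omega|c^d$. Landau \cite{Landau} proved that, as $c\to\infty$,
\begin{equation}\label{landau}
\#\{n:\lambda_n>\alpha\}\sim N_c\qquad(0<\alpha<1).
\end{equation}
Kulikov and Larsen \cite{KL} proved a bound for the intermediate eigenvalues which implies that, for fixed $A>0$ and large $c$,
\begin{equation}\label{plunge}
\#\{n:c^{-A}<\lambda_n\le1-c^{-A}\}\le Cc^{d-1}\log^3c.
\end{equation}

\begin{theorem}\label{best}
Let $s>1/2$, and let $c=c(N)\ge1$. Then $E_s(N,c)/d_N\to1$ as $N\to\infty$ if and only if
$$c/k_N\to1\qquad\hbox{and}\qquad c^{2s-1}\lambda_N\to0 .$$
The choice $c=k_N-(\log k_N)^4$ satisfies these conditions for every $s>1/2$.
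\end{theorem}

\begin{proof}
We begin with the explicit choice. Let $A\ge d$. By \eqref{plunge} and the value of the trace, at most $N_c+Cc^{d-1}\log^3c$ eigenvalues exceed $c^{-A}$. Since $N-N_c\ge\gamma c^{d-1}\log^4c$, we get $\lambda_N\le c^{-A}$ for large $N$. So the two conditions hold.

Under these conditions, Theorem \ref{mainthm} and $\rho\ge1$ give $d_N\le E_s\le(1+o(1))k_N^{-s}$. On the other hand, the span of the $\psi_n$ with $\lambda_n>\alpha$ consists of functions with
$$\|g\|_{H^s(\Omega)}\le\alpha^{-1/2}(1+c^2)^{s/2}\|g\|_\Omega .$$
By \eqref{landau}, its dimension exceeds $N$ when $c=(1+\eps)k_N$. Letting $\alpha\to1$ and $\eps\to0$, we recover the classical relation $d_N\sim k_N^{-s}$. Hence the conditions are sufficient.

Conversely, assume that $E_s\sim k_N^{-s}$. After passing to a subsequence, we are in one of three cases.

{\it Case 1: $\lambda_N\le1/2$.} We may assume that $t\to t_\infty$. Propositions \ref{dim}(b) and \ref{far} exclude $t_\infty>0$. So $t\to0$, and $E_s^2\sim c^{-2s}\Phi_s(\beta)$. By \eqref{landau}, $\limsup c/k_N\le1$. Since $\Phi_s\ge1$, this forces $c/k_N\to1$ and $\Phi_s(\beta)\to1$. By \eqref{Phibounds}, $\beta\to0$, as required.

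{\it Case 2: $\lambda_N>1/2$ and $c/k_N$ is bounded.} Then $N\le2N_c$, so $c\to\infty$. The projection $P-S_N$ dominates a cut at level $1$. By Theorem \ref{smooth}, $E_s^2\ge\gamma/c$. This is a contradiction, because $2s>1$.

{\it Case 3: $c/k_N\to\infty$.} We show that $E_s$ does not tend to $0$. We may assume that $0\in\Omega$. Let $p(x)=\prod_i(\sin x_i/x_i)^{\lfloor c/\sqrt d\rfloor}$. There are $\gamma>0$ and a cube $K\subset\Omega$ around $0$ such that
$$|p|\le e^{-3\gamma c}(1+|x|)^{-\gamma c}\ \hbox{ on }\Omega^c,\qquad|p|\ge e^{-\gamma c}\ \hbox{ on }K.$$
A polynomial $F$ of degree at most $\eps c$ satisfies $|F(x)|\le C(C(1+|x|))^{\eps c}\|F\|_K$. For small $\eps$ and large $c$, it follows that $pF\in B_c$ and $\|pF\|_{\Omega^c}\le e^{-\gamma c}\|pF\|_\Omega$. These functions form a space of dimension greater than $N$. By the min-max principle, $\kappa_{N-1}\ge e^{2\gamma c}$. So the extension $g\in B_c$ of $S_N1$ satisfies $\|g\|\le C$ and $\|g\|_{\Omega^c}\le Ce^{-\gamma c}$.

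Let $a=\max_{\Om}x_1$ and $\nu=(1,0,\dots,0)$. The function
$$u(\zeta)=\log\|g(\cdot+\zeta\nu)\|_{\{x_1>a\}}$$
is subharmonic. It is at most $C+c|\im\zeta|$ on $\C$, and at most $C-\gamma c$ on $[0,\infty)$. Consider the disc $|\zeta|<\gamma/2$, slit along the positive axis. For a small fixed $\theta>0$, the slit has harmonic measure at least $1/2$ at $-\theta$. Hence $u(-\theta)\le C-\gamma c/4$. So $S_N1$ tends to $0$ in $L^2(\Omega\cap\{x_1>a-\theta\})$, and $\|1-S_N1\|_\Omega$ is bounded below.
\end{proof}

\begin{corollary}\label{ord}
Let $s>1/2$. For large $N$, and for all $c\ge1$ such that $\lambda_N\le1/2$,
$$E_s(N,c)\asymp N^{-s/d}+\sqrt{\lambda_N/c},$$
with constants that depend only on $\Omega$ and $s$.
\end{corollary}

\begin{proof}
By Theorem \ref{mainthm}, Lemma \ref{comp}(c) and \eqref{Phibounds},
$$E_s^2\asymp L^{-2s}+m(t)^{-2s}\lambda_N/c .$$
The upper bound follows from $N\le CL^d$. For the lower bound, we have $E_s\ge d_N\ge\gamma N^{-s/d}$. We also have $E_s^2\ge\gamma\lambda_N/c$. This is clear for $t\le1$, and for $t\ge1$ it follows from $\lambda_N\le e^{-\gamma L}$.
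\end{proof}

\begin{remark}
For $\Omega=(-1,1)$, Corollary \ref{ord} contains both bounds \eqref{old} in its range. It replaces $c^{-s}$ by $N^{-s}$, and it shows that the term $\sqrt{\lambda_N}$ is too large by a factor $\sqrt c$. The optimal bandwidths satisfy $N\sim2c/\pi$, which is outside the range of the second bound in \eqref{old}.
\end{remark}

\begin{remark}
The experiments in \cite{Boyd,Wang} and the analysis in \cite{BK} suggest taking a larger $c$ when $s$ is smaller. Theorem \ref{best} makes this precise. The leading term of the best bandwidth does not depend on $s$. But the condition $\lambda_N=o(c^{1-2s})$ lets $c$ come closer to $k_N$ as $s$ decreases.
\end{remark}

\begin{remark}
The proof of Proposition \ref{bl} uses the smoothness of $\dO$, and we make no claim for domains with corners. For $0<s\le1/2$ there is no trace, and we have treated only the range of Proposition \ref{far}.
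\end{remark}

\section{Examples}

In this section we evaluate the quantities in Theorem \ref{mainthm} in some particular cases.\\

\noindent{\bf Example 1:} Let $\Omega$ be convex, with diameter $2r_0$. Then $\rho=\rho(t)$ is the solution of
\begin{equation}\label{ell}
t=r_0\int_1^\rho\sqrt{\frac{\rho^2-x^2}{x^2-1}}\,dx .
\end{equation}
To see this, let $a>1$, and let $t_a$ be the value of the integral in \eqref{ell} for $\rho=a$. Put
$$u_a(\zeta)=\im\int_0^\zeta\sqrt{\frac{a^2-w^2}{1-w^2}}\,dw\quad(\im\zeta\ge0),\qquad u_a(\overline\zeta)=u_a(\zeta).$$
On the real axis, $u_a$ vanishes for $|x|\le1$, increases with $|x|$ up to $|x|=a$, and equals $t_a$ for $|x|\ge a$. Its normal derivative there is nonnegative, and it vanishes for $1<|x|<a$. So $u_a$ is subharmonic, and it is harmonic off $[-1,1]\cup\{x\in\R:|x|\ge a\}$. Also, $u_a-|\im\zeta|$ is bounded. By the maximum principle, $u_a$ is the function $U_{t_a}$ of the interval $[-1,1]$.

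The slope of $u_a$ at $x\in(-1,1)$ is $\sqrt{(a^2-x^2)/(1-x^2)}$. Near the end points, $u_a/|\im\zeta|\to\infty$, because $u_a\asymp\operatorname{Re}\sqrt{\zeta-1}$ near $1$. So the least slope is $a$.

Now let $t=r_0t_a$. Restricting $U_t$ to the complex line through a diameter of $\Om$ gives $\rho(t)\le a$. For each unit vector $\nu$, the set $\Om$ lies in a slab $|\nu\cdot x-p_\nu|\le r_0$. Hence $U_t(z)\ge r_0u_a((\nu\cdot z-p_\nu)/r_0)$. Taking $\nu=\im z/|\im z|$ gives $\rho(t)\ge a$, which proves \eqref{ell}.

Elliptic integrals of this kind appear in the asymptotics of the eigenvalues of an interval \cite{Slepian65,BK2}. Here they govern the approximation error on every smooth convex body.\\

\noindent{\bf Example 2:} Let $c\ge1$ and $c=o(N^{1/d})$; for instance, $c$ may be fixed. Then $\lambda_N\le N_c/N\to0$, and $t\to\infty$ by Proposition \ref{dim}(a). For $\Omega$ as in Example 1, formula \eqref{ell} gives $\rho(t)\sim m(t)/r_0$. By Propositions \ref{dim}(c) and \ref{far}, for every $s>0$,
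$$E_s(N,c)\sim\Big(\frac{r_0}{(d!\,N)^{1/d}}\Big)^s .$$
When $\Omega$ is a ball, such a bandwidth needs $(2\pi)^d/(d!\,\omega_d^2)$ times as many basis functions as an optimal one to reach the same accuracy. For $d=1$ this is the familiar factor $\pi/2$. It equals $2$ for the disc and $3\pi/4$ for the ball of $\R^3$.\\

\noindent{\bf Example 3:} Let $s=1$. For $\alpha>0$ and real $v$, the identity $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ for Euler's function gives $\coth^2\alpha-\tanh^2(v/2)=|O(v)|^2$, with the outer function
$$O(v)=\frac{\Gamma(z)^2}{\sinh\alpha\ \Gamma(z+i\alpha/\pi)\,\Gamma(z-i\alpha/\pi)},\qquad z=\frac12-\frac{iv}{2\pi}.$$
Since $|O(i\pi)|=1/\alpha$, equation \eqref{Phi} gives $\Phi_1(\beta)=\coth^2(\beta^{-1/2})$.

Take for $\Omega$ the unit ball of $\R^3$. The trace constant is the norm of the operator on the sphere with kernel $e^{-|x-y|}/(4\pi|x-y|)$, that is, $(1-e^{-2})/2$. So, uniformly for $c\ge1$ and $\lambda_N\le1/2$,
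$$E_1(N,c)\sim\frac1{c\rho(t)}\,\coth\sqrt{\frac{2\pi}{(1-e^{-2})\,c\,\log\frac1{1-\lambda_N}}}\,,$$
where $\rho(t)$ is given by \eqref{ell} with $r_0=1$.

\end{document}
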